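\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ir}{\int_{\R}}
\newcommand{\ijr}{\int_{J_r}\!\int_{\R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\overline{\theta}}
\newcommand{\hs}{\widehat{\sigma}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Global classical solutions in one-dimensional thermoviscoelasticity\\
with unbounded or degenerate temperature-dependent viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Kelvin--Voigt system
\[
 u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x,\qquad
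 \Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}
\]
in a bounded interval. The viscosity $\gamma(\xi)$ is comparable to $(\xi+1)^\beta$ with an arbitrary
$\beta>-\frac43$, and if $\beta>0$ its first two derivatives obey the corresponding bounds. We prove that
regular initial data of any size lead to global classical solutions with uniformly bounded temperature whenever
$f(0)=0$ and
\[
 |f(\xi)|\le K(\xi+1)^\alpha\qquad\text{with}\qquad \alpha<\frac{3+\beta}{2}.
\]
This extends a theorem of Winkler on nearly constant $\gamma$ and $\alpha<\frac32$. The temperature bound
persists if $f$ also depends on $(x,t)$. In that class the exponent $\frac{3+\beta}{2}$ is optimal for each
such $\beta$, as we show by examples of finite-time blow-up.\\[5pt]
{\bf Key words:} thermoviscoelasticity; temperature-dependent viscosity; global existence; critical exponent\\
{\bf MSC 2020:} 74H20 (primary); 74F05, 35B44, 35B45, 35B65 (secondary)
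\end{abstract}

\section{Introduction}
The displacement $u$ and the temperature $\Theta$ of a Kelvin--Voigt rod $\Om=(0,L)$ with fixed and insulated
ends are governed by
\begin{equation}\label{0}
\left\{\begin{array}{ll}
 u_{tt}=\big(\gamma(\Theta)u_{xt}\big)_x+au_{xx}-\big(f(\Theta)\big)_x, & x\in\Om,\ t>0,\\[1mm]
 \Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-f(\Theta)u_{xt}, & x\in\Om,\ t>0,\\[1mm]
 u=0,\quad \Theta_x=0, & x\in\partial\Om,\ t>0,\\[1mm]
 (u,u_t,\Theta)(x,0)=(u_0,u_{0t},\Theta_0)(x), & x\in\Om.
\end{array}\right.
\end{equation}
Here $a>0$ is the stiffness, $\gamma$ the viscosity and $f$ the thermal stress. For viscosities that do not depend on
$\Theta$, large smooth solutions to models of this kind have been understood since the 1980s
(\cite{D}, \cite{DH}; see also \cite{RZ}).

Results for temperature-dependent $\gamma$ are recent. Winkler constructed global weak solutions of \eqref{0}
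when $\gamma$ lies between positive constants (\cite{W2}). In \cite{W1}, the work closest to ours, he obtained
global classical solutions provided that
\begin{equation}\label{old}
 \gamma_0\le\gamma\le\gamma_0+\delta(\gamma_0)\qquad\text{and}\qquad |f(\xi)|\le K(\xi+1)^\alpha,\quad \alpha<\tfrac32,
\end{equation}
with a small number $\delta(\gamma_0)$. Under Neumann conditions for $u$, Meyer replaced this smallness assumption by
boundedness and concavity of $\gamma$, for $\alpha<\frac56$ and bounded $f'$ (\cite{M}). The restriction
$\alpha<\frac32$ also appears for the inviscid system (\cite{BF}).

None of these results admits viscosities which are unbounded, or which tend to zero as $\Theta\to\infty$. That growth of
$\gamma$ can be harmful is known for the relative of \eqref{0} with stiffness $a\gamma(\Theta)$ in place of $a$.
There, some solutions blow up in finite time if $f$ is linear and $\gamma(\xi)=(\xi+1)^\beta$ with $\beta\ge2$
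(\cite{W3}).

\medskip\noindent
{\bf Main results.}\quad
The source in the second equation of \eqref{0} is bounded below by $-\frac{f^2}{4\gamma}$, and conservation of energy bounds
$\Theta$ in $L^1(\Om)$. Relative to such a bound, cubic sources are critical for the one-dimensional heat equation.
This suggests that solutions should be global whenever $f^2/\gamma$ grows subcubically. We confirm this for
power-type viscosities of arbitrarily high degree, and for a range of degenerate ones.

We assume that $\gamma\in C^2([0,\infty))$, and that with some $K\ge1$ and $\beta>-\frac43$ we have, for all $\xi\ge0$,
\begin{align}
 &K^{-1}(\xi+1)^\beta\le\gamma(\xi)\le K(\xi+1)^\beta, \label{g1}\\
 &(\xi+1)|\gamma'(\xi)|+(\xi+1)^2|\gamma''(\xi)|\le K(\xi+1)^\beta\qquad\text{in the case }\beta>0. \label{g2}
\end{align}
The initial data and the solution class are those of \cite{W1}. Thus we require
\begin{equation}\label{init}
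\left\{\begin{array}{l}
 u_0\in W^{3,2}(\Om)\cap W_0^{1,2}(\Om),\qquad u_{0t}\in W^{2,2}(\Om)\cap W_0^{1,2}(\Om),\\[1mm]
 0\le\Theta_0\in W^{2,2}(\Om),\qquad \Theta_{0x}=0\text{ on }\partial\Om,
\end{array}\right.
\end{equation}
and a {\em classical solution on} $[0,T)$ is a solution with $\Theta\ge0$ and
\[
 \{u,u_t,\Theta\}\subset\Big(\bigcup_{\vartheta\in(0,1)}C^{1+\vartheta,\frac{1+\vartheta}{2}}(\bom\times[0,T))\Big)
 \cap C^{2,1}(\bom\times(0,T)).
\]

\begin{theo}\label{theo1}
Let $L>0$, $a>0$ and $\beta>-\frac43$, and assume \eqref{g1} and \eqref{g2}. Let $f\in C^2([0,\infty))$ satisfy
$f(0)=0$ and
\begin{equation}\label{f}
 |f(\xi)|\le K(\xi+1)^\alpha\quad\text{for all }\xi\ge0,\qquad\text{where }\alpha<\frac{3+\beta}{2}.
\end{equation}
Then for all initial data fulfilling \eqref{init}, the problem \eqref{0} has a unique classical solution on
$[0,\infty)$, and
\[
 \sup_{t>0}\|\Theta(\cdot,t)\|_{L^\infty(\Om)}<\infty.
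\]
\end{theo}

The case $\beta=0$ already contains \eqref{old}, with no restriction on the oscillation of $\gamma$. The standard law
$f(\xi)=\xi$ is covered for every $\beta>-1$, so the blow-up found in \cite{W3} does not occur for constant
stiffness. For $\beta>0$ the admissible exponents $\alpha$ go beyond $\frac32$, and they are unbounded as
$\beta\to\infty$.

Our temperature estimate uses only the size of $f$. It therefore applies also when $f(\Theta)$ is replaced by
$f(x,t,\Theta)$ in both equations of \eqref{0}, and for this problem the exponent in \eqref{f} is optimal.

\begin{theo}\label{theo2}
Let $L>0$, $a>0$ and $\beta>-\frac43$, and assume \eqref{g1} and \eqref{g2}. For $T\in(0,\infty)$, let
$\mathcal F_\alpha(T)$ be the set of all $f\in C^2(\bom\times[0,T]\times[0,\infty))$ such that $f(\cdot,\cdot,0)=0$
and $(\xi+1)^{-\alpha}f(x,t,\xi)$ is bounded.

{\rm i)} If $\alpha<\frac{3+\beta}{2}$ and $f\in\mathcal F_\alpha(T)$, then $\Theta$ is bounded for every classical
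solution on $[0,T)$.

{\rm ii)} If $\alpha>\frac{3+\beta}{2}$, then there exist $T>0$, $f\in\mathcal F_\alpha(T)$ and a classical solution
on $[0,T)$, with smooth data fulfilling \eqref{init}, such that $\Theta(0,t)\to\infty$ as $t\nearrow T$.
\end{theo}

We do not know whether the function in ii) can be chosen independent of $(x,t)$. We also do not treat the borderline
case $\alpha=\frac{3+\beta}{2}$. The condition $\beta>-\frac43$ comes from the elastic term in
Lemma~\ref{lem_v} and is not claimed to be optimal.

To describe the proof, suppose that the temperature reaches a large value $M$ for the first time. Then
$u_t^2$ is smaller than $M$ by a power of $M$ (Section~\ref{s3}). A local energy estimate bounds the heating
contributed by each dyadic scale by $\sqrt{\sup\gamma}\cdot\sup u_t^2$. For $\beta>0$ this loses a factor $M^{\beta/2}$,
because momentum diffuses much farther than heat.

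Our main step removes this loss (Section~\ref{s4}). We follow the evolution of the regularized dissipation
\begin{equation}\label{E}
 \mathcal E(t)=\min_w\ir e^{-|x-x_0|/R}\Big\{\gamma(\Theta)w_x^2+\nu\,(w-u_t)^2\Big\}\,dx,
\end{equation}
which is a weighted Moreau envelope (\cite{Mo}). It shows that the time integral of the squared viscous stress cannot
concentrate in space. Such integrals also play a central role in the theory of adiabatic shearing (\cite{DH2}). The regularization
avoids all derivatives of $f$. The time derivative of the viscosity is controlled by the logarithms of local
averages of $(\Theta+1)^{-\beta}$, which are subsolutions of a heat equation. The De Giorgi--Nash theorem, applied
near the hottest point, then allows us to sum over all scales (Section~\ref{s5}). Section~\ref{s6} contains the blow-up
examples.

\section{Preliminaries}\label{s2}
We take local existence from \cite[Lemma 2.1]{W1}.

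\begin{lem}\label{lem_loc}
Let $a>0$, let $\gamma,f\in C^2([0,\infty))$ satisfy $\gamma>0$ and $f(0)=0$, and assume \eqref{init}. Then there
exist $T_{max}\in(0,\infty]$ and a unique classical solution of \eqref{0} on $[0,T_{max})$ such that
$\limsup_{t\nearrow T_{max}}\|\Theta(\cdot,t)\|_{W^{1,2}(\Om)}=\infty$ if $T_{max}<\infty$.
\end{lem}

We use the De Giorgi--Nash theorem in the following form (\cite[Chapter III, Theorem 10.1]{LSU}).

\begin{lem}\label{lem_dg}
Let $0<B_0\le B_1$ and $Q_1:=(-1,1)\times(-1,0)$. There exist $\vartheta\in(0,\frac12]$ and $C>0$ with the following property. If
$B_0\le B\le B_1$ is measurable, and if $w\in C^0(\overline{Q_1})$ with $w_x\in L^2(Q_1)$ is a weak solution of
$w_t=(Bw_x+g)_x$, then
\[
 |w(x,t)-w(0,0)|\le C\Big\{\|w\|_{L^\infty(Q_1)}+\|g\|_{L^\infty((-1,0);L^2(-1,1))}\Big\}
 \big(|x|+\sqrt{|t|}\big)^\vartheta\qquad\text{in }\overline{Q_1}.
\]
\end{lem}

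Until the end of Section~\ref{s5} we fix a classical solution on $[0,T)$, $T\le\infty$, in the setting of
Theorem~\ref{theo1} or of Theorem~\ref{theo2}~i). We write $\gamma$ for $\gamma(\Theta)$ and $F$ for $f(\Theta)$ or
$f(x,t,\Theta)$, and we put
\[
 v:=u_t,\qquad \theta:=\Theta+1,\qquad h:=au_x-F,\qquad \mu:=\gamma v_x^2.
\]
We extend $u$ and $v$ as odd, and $\theta$ and $F$ as even, $2L$-periodic functions of $x$. Then $\theta$ is of class
$C^{2,1}$, and $\gamma v_x+h$ is Lipschitz continuous in $x$. In $\R\times(0,T)$ we have
\begin{equation}\label{sys}
 v_t=(\gamma v_x+h)_x\qquad\text{and}\qquad\theta_t=\theta_{xx}+\mu-Fv_x.
\end{equation}

Let $b:=\max\{-\beta,0\}<\frac43$. We choose $p\in(2,3)$ such that
\begin{equation}\label{p}
 p\ge2\alpha-\beta\quad\text{and}\quad p\ge1+\tfrac32b,\qquad\text{and we set}\quad\delta:=\frac{3-p}{4}.
\end{equation}
With $T_0:=\min\{1,\frac T2\}$, a pair $(t_1,M)$ will be called {\em admissible} if $t_1\in(T_0,T)$, $M\ge2$ and
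$\theta\le M$ in $\R\times[0,t_1]$. Constants $C,c_0,c_1,\dots$ may depend on the parameters, on the initial data and
on $T_0$. They never depend on $(t_1,M)$, or on the points and radii introduced below.

Since $F^2/\gamma\le C\theta^p$, Young's inequality gives
\begin{equation}\label{heat}
 \tfrac12\mu-C\theta^p\le\theta_t-\theta_{xx}\le\tfrac32\mu+C\theta^p.
\end{equation}
Testing the equations in \eqref{sys} by $v$ and $1$ shows that $\io(\frac12v^2+\frac a2u_x^2+\theta)$ is
constant. Hence
\begin{equation}\label{en}
 \io v^2+\io u_x^2+\io\theta\le C\qquad\text{for all }t\in(0,T).
\end{equation}

\section{Controlling $v$ in terms of the maximal temperature}\label{s3}
Let $\ot(t):=\|\theta(\cdot,t)\|_{L^\infty(\Om)}$. We begin with a familiar test by a negative power of $\theta$
(cf.\ \cite{M}).

\begin{lem}\label{lem_t}
For all $t_1\in(T_0,T)$ we have $\int_{t_1-T_0}^{t_1}\ot^{\,2-\delta}\le C$.
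\end{lem}
\begin{proof}
By \eqref{en}, $\min\theta(\cdot,t)\le C$. The Cauchy--Schwarz inequality and \eqref{en} thus yield
\[
 \ot^{\,2-\delta}\le C+C\Big(\io\theta^{-\delta/2}|\theta_x|\Big)^2\le C+C\io\theta^{-1-\delta}\theta_x^2.
\]
Moreover $\io\theta^{p-\delta}\le C\ot^{\,p-1-\delta}$ and $p-1<2$. Therefore \eqref{heat} and Young's inequality give
\[
 \frac{1}{1-\delta}\frac{d}{dt}\io\theta^{1-\delta}\ge\delta\io\theta^{-1-\delta}\theta_x^2-C\io\theta^{p-\delta}
 \ge\frac1C\,\ot^{\,2-\delta}-C.
\]
We integrate in time and use \eqref{en} once more.
\end{proof}

An exponential test function turns this into a bound for the velocity.

\begin{lem}\label{lem_v}
There exists $C_\star\ge1$ such that for each admissible pair $(t_1,M)$,
\[
 |v|\le A:=C_\star M^{\frac{1-3\delta}{2}}\ln M\qquad\text{in }\R\times\big[t_1-\tfrac{T_0}{2},t_1\big].
\]
\end{lem}
\begin{proof}
Let $I:=(t_1-T_0,t_1)$. Take a smooth function $0\le\chi\le1$ with $\chi(t_1-T_0)=0$, $\chi=1$ on
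$[t_1-\frac{T_0}{2},t_1]$ and $|\chi'|\le C$. Then $w:=\chi v$ vanishes on $\partial\Om$ and solves
$w_t=(\gamma w_x+g)_x$, where $g:=\chi h+\chi'\int_0^xv$. By \eqref{g1} and \eqref{en},
\begin{equation}\label{3.1}
 \gamma\ge K^{-1}\ot^{\,-b}\qquad\text{and}\qquad \frac{g^2}{\gamma}\le C\ot^{\,p}+C\ot^{\,b}u_x^2.
\end{equation}

Put $k:=M^{(1-3\delta)/2}$, $\vp:=\cosh^{1/2}(2w/k)$ and $X:=\io\vp^2\ge L$. Then $|\vp_x|\le\vp|w_x|/k$ and
$\|\vp\|_{L^\infty}^2\le1+2X^{1/2}\|\vp_x\|_{L^2}$. Consequently,
\[
 X'=-\frac{4}{k^2}\io\vp^2(\gamma w_x^2+gw_x)\le-2\io\gamma\vp_x^2
 +\frac{C}{k^2}\Big\{\ot^{\,p}X+\ot^{\,b}\|\vp\|_{L^\infty}^2\Big\},
\]
and Young's inequality gives
\[
 X'+K^{-1}\ot^{\,-b}\io\vp_x^2\le C\big\{k^{-2}\ot^{\,p}+k^{-4}\ot^{\,3b}\big\}X.
\]
By Lemma~\ref{lem_t}, $\int_I\ot^{\,p}\le CM^{p-2+\delta}=Ck^2$. Since $3b\le2p-2$, we also have
$\int_I\ot^{\,3b}\le CM^{2p-4+\delta}\le Ck^4$. Gronwall's lemma thus shows that $X\le C$ and
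$\int_I\io\vp_x^2\le CM^b$. Hence $\int_I\|\vp\|_{L^\infty}^2\le CM^b$, so that
\begin{equation}\label{3.2}
 \psi(l):=\big|\{t\in I:\|w(\cdot,t)\|_{L^\infty}>l\}\big|\le CM^be^{-2l/k}\qquad\text{for all }l>0.
\end{equation}

Next we test by $w_l:=(|w|-l)_+\operatorname{sgn}w$. By \eqref{3.1} and \eqref{en},
\[
 \sup_I\io w_l^2+M^{-b}\int_I\io w_{lx}^2\le CM^p\psi(l).
\]
As $\|w_l\|_{L^\infty}^4\le4\|w_l\|_{L^2}^2\|w_{lx}\|_{L^2}^2$ and $2p+b<8$, this implies
$(l'-l)^4\psi(l')\le CM^8\psi(l)^2$ for $l'>l$. Stampacchia's iteration (\cite[Lemme 4.1]{S}) gives $\psi(l+d)=0$
with $d^4=CM^8\psi(l)$. For $l=5k\ln M$ we have $d\le C$ by \eqref{3.2}, and the claim follows.
\end{proof}

\section{Morrey bounds for the heat production via a regularized dissipation}\label{s4}
Let $G$ denote the heat kernel on $\R$. By \eqref{en} and periodicity we can fix $c_0>0$ such that
\begin{equation}\label{c0}
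 \ir G(x-y,r^2)\theta(y,t)\,dy\le\frac{c_0}{8r}\qquad\text{for all }x\in\R,\ t\in(0,T),\ r\in(0,1].
\end{equation}
Throughout this section $(t_1,M)$ is admissible, and $M$ is so large that $r_0:=c_0/M$ satisfies $r_0^2\le T_0/2$.
Given $x_0\in\R$, $r\in(0,r_0]$ and $R\ge r$, we write
\[
 J_r:=(t_1-r^2,t_1),\qquad\phi(x):=e^{-|x-x_0|/R},\qquad\Gamma:=KM^{\max\{\beta,0\}}.
\]
Thus $\gamma\le\Gamma$ and $|v|\le A$ in $\R\times J_r$. In the sense of distributions,
$\phi_{xx}=R^{-2}\phi-\frac2R\delta_{x_0}$, where $\delta_{x_0}$ is the Dirac measure at $x_0$. We note that
$r^2M^{p-1}\le C$ and $rM^{p-1}\le CA^2$. Since $b\le p-1$, \eqref{en} yields
\begin{equation}\label{h}
 \ijr\phi\frac{h^2}{\gamma}\le Cr^2\big\{RM^p+(1+R)M^b\big\}\le CRrM^{p-1}\le CRA^2.
\end{equation}
For any bounded Lipschitz function $d$ on $\R$, Young's inequality shows that
\begin{equation}\label{young}
 -2\ir(\phi d)_x(\gamma d_x+h)\le-\ir\phi\gamma d_x^2+\frac{3\Gamma}{R^2}\ir\phi d^2+3\ir\phi\frac{h^2}{\gamma}.
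\end{equation}

\begin{lem}\label{lem_c}
For each $c\in\R$,
\[
 \ijr\phi\mu\le\Big(1+\frac{3\Gamma r^2}{R^2}\Big)\sup_{J_r}\ir\phi(v-c)^2+CRrM^{p-1}.
\]
\end{lem}
\begin{proof}
For $d=v-c$, the left side of \eqref{young} equals $\frac{d}{dt}\ir\phi d^2$. We integrate over $J_r$ and use \eqref{h}.
\end{proof}

For $\beta>0$ this is efficient only if $R\ge\sqrt\Gamma\,r$, whereas we need $R=r$. As a first step, we limit the extent to which
the material can harden during $J_r$. We put
\[
 n:=\theta^{-\beta}\qquad\text{and}\qquad D:=\frac{\theta_x^2}{\theta^2}+\frac{\mu}{\theta}.
\]

\begin{lem}\label{lem_h}
Let $\beta>0$, let $\ell\in(0,R]$ and $\nu>0$ satisfy $\nu\ell^2\le\Gamma$, and let
\[
 E_\ell:=\Big\{(y,t):\ \nu\ell\int_{y-\ell}^{y+\ell}n(x,t)\,dx\le1\Big\}.
\]
Then $\nu\ell^2\ijr\phi\,nD\,\one_{E_\ell}\le CR\ln M$, with $C$ independent of $\nu$ and $\ell$.
\end{lem}
\begin{proof}
We have $n_t-n_{xx}=-\beta(\beta+1)n\theta^{-2}\theta_x^2-\beta n\theta^{-1}(\theta_t-\theta_{xx})$. By
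\eqref{heat}, therefore,
\[
 n_t-n_{xx}\le-\frac{n_x^2}{n}-\frac\beta2nD+CM^{p-1}n.
\]
Let $Z(x,t):=1+\nu\ell\int_x^{x+\ell}n$. The Cauchy--Schwarz inequality gives
$Z_x^2\le Z\cdot\nu\ell\int_x^{x+\ell}n_x^2/n$. Hence
\[
 (\ln Z)_t-(\ln Z)_{xx}=\frac{Z_t-Z_{xx}}{Z}+\frac{Z_x^2}{Z^2}\le-\frac{\beta\nu\ell}{2Z}\int_x^{x+\ell}nD+CM^{p-1}.
\]
We multiply by $\phi$ and integrate over $\R\times J_r$. Since $0\le\ln Z\le\ln(1+\Gamma)\le C\ln M$,
$\phi_{xx}\le R^{-2}\phi$ and $r\le R$, Fubini's theorem yields
\[
 \nu\ell\ijr(nD)(y,t)\int_{y-\ell}^{y}\frac{\phi(x)}{Z(x,t)}\,dx\,dy\,dt\le CR\ln M.
\]
If $(y,t)\in E_\ell$ and $x\in(y-\ell,y)$, then $Z(x,t)\le2$ and $\phi(x)\ge\phi(y)/e$. This proves the claim.
\end{proof}

We can now compare averages of the squared viscous stress $\sigma:=\gamma v_x$ at different spatial scales. For fixed $r$ let
\[
 \Sigma(\rho):=\sup_{x_0\in\R}\frac{1}{\Gamma\rho}\int_{J_r}\!\int_{x_0-\rho}^{x_0+\rho}\sigma^2,\qquad\rho\ge r.
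\]
Covering $\R$ by intervals of length $2R$, we see that
\begin{equation}\label{cover}
 \ijr\phi\sigma^2\le C\Gamma R\,\Sigma(R).
\end{equation}
The essential point in the next lemma is that the first constant does not depend on $\Lambda$.

\begin{lem}\label{lem_key}
Let $\beta>0$. There exists $C>0$ such that for all $\rho\ge r$ and $\Lambda\ge4$,
\[
 \Sigma(\rho)\le C\,\Sigma(\Lambda\rho)+C\Lambda^2A^2\ln^2M.
\]
\end{lem}
\begin{proof}
Fix $x_0\in\R$, and let $R:=\Lambda\rho$, $\nu:=\Gamma/\rho^2$ and $m:=1/\gamma$. For $t\in\overline{J_r}$ define
$\mathcal E(t)$ by \eqref{E}, the minimum being taken in the Hilbert space with squared norm $\ir\phi(w^2+w_x^2)$. Let $w$ be
the minimizer, and put
\[
 d:=v-w,\qquad\hs:=\gamma w_x,\qquad\text{so that}\quad\sigma=\hs+\gamma d_x.
\]
Truncation shows that $|w|\le A$, and comparison with the zero function gives $0\le\mathcal E\le2\nu RA^2$. The
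Euler--Lagrange equation reads
\begin{equation}\label{EL}
 (\phi\hs)_x=-\nu\phi d.
\end{equation}

{\em Step 1: A pointwise bound for $\hs$.} We claim that for all $y\in\R$ and $\ell\in(0,R]$,
\begin{equation}\label{point}
 |\hs(y)|\le4eA\max\Big\{\nu\ell\,,\,\Big(\int_{y-\ell}^{y+\ell}m\Big)^{-1}\Big\}.
\end{equation}
Indeed, \eqref{EL} gives $|(\phi\hs)(x)-(\phi\hs)(y)|\le2eA\nu\ell\phi(y)$ for $|x-y|\le\ell$. If
$|\hs(y)|>4eA\nu\ell$, then on this interval $\hs$ has one sign and $|\hs|\ge|\hs(y)|/(2e)$. Since
$|\int_{y-\ell}^{y+\ell}m\hs|=|\int_{y-\ell}^{y+\ell}w_x|\le2A$, we obtain \eqref{point}. In particular, $\hs$ and $d$
are bounded and Lipschitz continuous in $x$, which justifies the integrations by parts below.

Let $\ell_j:=2^{-j}\rho$, and let $j_\star\le C\ln M$ be the first index with $2\nu\ell_{j_\star}^2\le1$. As
$M^{-\beta}\le n\le1$, every point of $\R\times J_r$ lies in $E_{\ell_{j_\star}}$, and none lies in $E_{\ell_0}$. Each
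point therefore belongs to $E_{\ell_j}\setminus E_{\ell_{j-1}}$ for some $j\in\{1,\dots,j_\star\}$. There,
\eqref{point} with $\ell=\ell_{j-1}$ and \eqref{g1} give $|\hs|\le CA\nu\ell_j$. By Lemma~\ref{lem_h},
\begin{equation}\label{hard}
 \ijr\phi\,nD\,\hs^2\le C\nu A^2\sum_{j=1}^{j_\star}\nu\ell_j^2\ijr\phi\,nD\,\one_{E_{\ell_j}}\le C\nu RA^2\ln^2M.
\end{equation}

{\em Step 2: The evolution of $\mathcal E$.} The quadratic functional in \eqref{E} is uniformly coercive and of class $C^1$ in
$t$. Its minimizer is thus of class $C^1$ in $t$ as well, and the terms containing $w_t$ cancel by minimality. By \eqref{sys},
\[
 \mathcal E'=2\nu\ir\phi d\,\hs_x-2\nu\ir(\phi d)_x(\gamma d_x+h)-\ir\phi m_t\hs^2=:I_1+I_2+I_3.
\]
From \eqref{EL} and the formula for $\phi_{xx}$ we obtain
\[
 I_1=-2\ir\phi\hs_x^2-\frac2R\hs^2(x_0)+\frac1{R^2}\ir\phi\hs^2.
\]
By \eqref{EL} we also have $\nu^2d^2\le2\hs_x^2+2R^{-2}\hs^2$. Since $\Gamma/R^2=\nu/\Lambda^2\le\nu/16$,
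\eqref{young} yields
\[
 I_2\le-\nu\ir\phi\gamma d_x^2+\frac12\ir\phi\hs_x^2+\frac{1}{R^2}\ir\phi\hs^2+3\nu\ir\phi\frac{h^2}{\gamma}.
\]
Finally, \eqref{g1}, \eqref{g2}, \eqref{heat} and $n\le1$ imply
\[
 |m_t-m_{xx}|\le CnD+CM^{p-1}m\qquad\text{and}\qquad m_x^2\le CnD.
\]
We write $-\ir\phi m_{xx}\hs^2=\ir m_x(2\phi\hs\hs_x+\phi_x\hs^2)$ and note that $\ir\phi m\hs^2\le\mathcal E$. Then
\[
 I_3\le\frac12\ir\phi\hs_x^2+\frac1{R^2}\ir\phi\hs^2+C\ir\phi\,nD\,\hs^2+CM^{p-1}\mathcal E.
\]
Because $3R^{-2}\hs^2\le6R^{-2}\sigma^2+\frac\nu2\gamma d_x^2$, the quantity
\[
 \mathcal D:=\frac2R\hs^2(x_0)+\ir\phi\hs_x^2+\frac\nu2\ir\phi\gamma d_x^2
\]
satisfies
\[
 \mathcal E'+\mathcal D\le\frac{6}{R^2}\ir\phi\sigma^2+3\nu\ir\phi\frac{h^2}{\gamma}+C\ir\phi\,nD\,\hs^2+CM^{p-1}\mathcal E.
\]
We integrate over $J_r$ and use \eqref{h}, \eqref{cover}, \eqref{hard} and the bounds for $\mathcal E$. This gives
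\begin{equation}\label{DD}
 \int_{J_r}\mathcal D\le\frac{C\Gamma}{R}\Sigma(R)+C\nu RA^2\ln^2M.
\end{equation}

{\em Step 3: Conclusion.} On $(x_0-\rho,x_0+\rho)$ we have $\phi\ge1/e$. Since $\Gamma/\rho=\nu\rho$ and $\rho\le R$,
\[
 \frac1\rho\int_{x_0-\rho}^{x_0+\rho}\sigma^2\le C\hs^2(x_0)+C\rho\ir\phi\hs_x^2+\frac{C\Gamma}{\rho}\ir\phi\gamma d_x^2
 \le CR\,\mathcal D.
\]
The lemma follows from \eqref{DD}, because $\nu R^2/\Gamma=\Lambda^2$.
\end{proof}

A bounded number of applications of Lemma~\ref{lem_key} closes the gap between the two diffusion lengths.

\begin{lem}\label{lem_m}
If $M$ is sufficiently large, then $\widetilde\mu:=\mu\one_{\{\theta>M/2\}}$ satisfies
\[
 \ijr e^{-|x-x_0|/r}\,\widetilde\mu\le CM^{1-\delta}r\qquad\text{for all }x_0\in\R\text{ and }r\in(0,r_0].
\]
\end{lem}
\begin{proof}
If $\beta\le0$, then $\Gamma=K$, and we apply Lemma~\ref{lem_c} with $c=0$ and $R=r$.

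Let $\beta>0$. We fix an integer $N\ge(\beta+1)/\delta$ and put $\Lambda:=M^{\delta/2}$. For large $M$ we have
$\Lambda\ge4$ and $\Lambda^N\ge\sqrt\Gamma$. As $\sigma^2\le\Gamma\mu$, Lemma~\ref{lem_c} with $R=\Lambda^Nr$
gives $\Sigma(\Lambda^Nr)\le CA^2$. Since $N$ does not depend on $M$, $N$ applications of Lemma~\ref{lem_key} yield
\[
 \Sigma(r)\le C\Lambda^2A^2\ln^2M\le CM^{1-2\delta}\ln^4M\le CM^{1-\delta}.
\]
By \eqref{g1} we have $\widetilde\mu\le C\sigma^2/\Gamma$. Hence \eqref{cover} with $R=r$ completes the proof.
\end{proof}

\section{Boundedness and higher regularity of $\Theta$. Proof of Theorem \ref{theo1}}\label{s5}
By Lemma~\ref{lem_m}, each dyadic scale contributes at most $CM^{1-\delta}$ to the maximal temperature. We now show that
the sum of these contributions cannot be of order $M$.

\begin{lem}\label{lem_b}
The function $\theta$ is bounded in $\R\times[0,T)$.
\end{lem}
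\begin{proof}
Otherwise there exist admissible pairs $(t_1,M)$ with arbitrarily large $M$, and points $x_1$ with
$\theta(x_1,t_1)=M$. Let $t_0:=t_1-r_0^2$. For $s\in[0,r_0]$ and $t\in[t_1-s^2,t_1]$ put
\[
 z_s(x,t):=\int_{t_0}^{t_1-s^2}\!\ir G(x-y,t-t')\,\widetilde\mu(y,t')\,dy\,dt'.
\]
By \eqref{heat} and Kato's inequality, $(\theta-\frac M2)_+$ is a subsolution of the heat equation with source
$\frac32\widetilde\mu+CM^p$. Duhamel's formula and \eqref{c0} give
\[
 \tfrac M2\le\tfrac M8+\tfrac32z_0(x_1,t_1)+CM^{p-2}.
\]
Thus $z_0(x_1,t_1)\ge\frac M6$ for large $M$. Since $z_{r_0}=0$, there is $s\in(0,r_0)$ such that
\begin{equation}\label{split}
 z_s(x_1,t_1)=\frac{M}{12}\qquad\text{and}\qquad
 \int_{J_s}\!\ir G(x_1-y,t_1-t')\,\widetilde\mu\,dy\,dt'\ge\frac{M}{12}.
\end{equation}

{\em Step 1: A lower bound for $\theta$ near $(x_1,t_1)$.} Let $Q:=[x_1-s,x_1+s]\times[t_1-\frac{s^2}{2},t_1]$ and
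$r_j:=2^{-j}r_0$. If $(x,t)\in Q$ and $\max\{s,r_{j+1}\}\le\sqrt{t_1-t'}\le r_j$, then by the mean value theorem,
\[
 |G(x-y,t-t')-G(x_1-y,t_1-t')|\le Csr_j^{-2}e^{-|y-x_1|/r_j}.
\]
Lemma~\ref{lem_m} therefore shows that in $Q$,
\[
 \Big|z_s-\frac M{12}\Big|\le CM^{1-\delta}\sum_{r_j>s}\frac{s}{r_j}\le CM^{1-\delta}.
\]
The first inequality in \eqref{heat} gives $\theta\ge\frac12z_s-CM^{p-2}$. For large $M$ we conclude that
$\frac{M}{64}\le\theta\le M$ in $Q$. Hence $M^{-\beta}\gamma$ lies between two fixed positive constants in $Q$.

{\em Step 2: Decay at small scales.} Let $s_1:=sM^{-|\beta|-1}$. The map
$(\xi,\tau)\mapsto(x_1+M^{\beta/2}s_1\xi,\ t_1+s_1^2\tau)$ takes $Q_1$ into $Q$. In the new variables, $v$ solves the
equation of Lemma~\ref{lem_dg} with $B=M^{-\beta}\gamma$ and $g=M^{-\beta/2}s_1h$. The squared spatial $L^2$ norm of $g$ is at most
$M^{-3\beta/2}s_1\int_{x_1-1}^{x_1+1}h^2$, which by \eqref{en} is bounded by a fixed power of $M$. We thus find
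$\vartheta\in(0,\frac12]$ and $c_1>0$, independent of $M$, such that
\[
 |v(x,t)-v(x_1,t_1)|\le M^{c_1}\Big(\frac{|x-x_1|+\sqrt{t_1-t}}{s}\Big)^\vartheta\qquad\text{in }\R\times J_s.
\]
Outside the image of $Q_1$ this follows from $|v|\le A$, because there the fraction exceeds a fixed negative
power of $M$.

For $r\in(0,s]$ we apply Lemma~\ref{lem_c} with $x_0=x_1$, $R=r$ and $c=v(x_1,t_1)$. Since
$r\le(r/s)^{2\vartheta}$, we obtain $c_2>0$ such that
\begin{equation}\label{decay}
 \frac1r\ijr e^{-|x-x_1|/r}\mu\le M^{c_2}\Big(\frac rs\Big)^{2\vartheta}.
\end{equation}

{\em Step 3: Summation.} If $\frac r2\le\sqrt{t_1-t'}\le r$, then $G(x_1-y,t_1-t')\le\frac Cre^{-|y-x_1|/r}$. We use
this for $r=2^{-j}s$, $j\ge0$. From \eqref{split}, Lemma~\ref{lem_m} and \eqref{decay} we get
\[
 \frac{M}{12}\le C\sum_{j=0}^\infty\min\big\{M^{1-\delta},\,M^{c_2}4^{-j\vartheta}\big\}\le CM^{1-\delta}\ln M.
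\]
This is impossible for large $M$.
\end{proof}

The passage to gradient bounds follows the pattern of \cite{M} and \cite{W3}, where H\"older continuity of the
velocity is used in an Ehrling-type inequality.

\begin{lem}\label{lem_g}
In the setting of Theorem~\ref{theo1}, if $T<\infty$, then $\sup_{t\in(T_0,T)}\io\Theta_x^2<\infty$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem_b} and \ref{lem_v}, the functions $\Theta$, $v$, $\gamma$ and $1/\gamma$ are bounded, and by
\eqref{en} so is $\io h^2$. Lemma~\ref{lem_dg}, applied on cylinders of height $T_0$, shows that $v(\cdot,t)$ is
H\"older continuous on $\R$, uniformly for $t\in(T_0,T)$.

If $\vp\in C^2(\bom)$ satisfies $\vp\vp_x=0$ on $\partial\Om$, then $\io\vp_x^4=-3\io\vp\vp_x^2\vp_{xx}$. Hence
$\io\vp_x^4\le9\|\vp\|_{L^\infty}^2\io\vp_{xx}^2$. We apply this to $\Theta$, and to the difference between $v$ and its
convolution with an even mollifier. This difference vanishes on $\partial\Om$, and it is uniformly small if the
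mollifier has small support. Thus for each $\eta>0$,
\begin{equation}\label{ehr}
 \io\Theta_x^4\le c_1\io\Theta_{xx}^2\qquad\text{and}\qquad\io v_x^4\le\eta\io v_{xx}^2+C(\eta)\qquad\text{in }(T_0,T).
\end{equation}

We test the equations in \eqref{0} by $-v_{xx}$ and $-\Theta_{xx}$. Since $\gamma'(\Theta)$ and $f'(\Theta)$
are bounded, Young's inequality provides $c_2,c_3>0$ such that
\begin{align*}
 \frac{d}{dt}\io(v_x^2+au_{xx}^2)+c_2\io v_{xx}^2&\le c_3\io\Theta_x^4+c_3\io v_x^4+c_3,\\
 \frac{d}{dt}\io\Theta_x^2+\io\Theta_{xx}^2&\le c_3\io v_x^4+c_3.
\end{align*}
We add $c_1c_3$ times the second inequality to the first, and choose $\eta$ small in \eqref{ehr}. This gives
$\frac{d}{dt}\io(v_x^2+au_{xx}^2+c_1c_3\Theta_x^2)\le C$ in $(T_0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo1}]
For the solution from Lemma~\ref{lem_loc}, Lemmas~\ref{lem_b} and \ref{lem_g} exclude $T_{max}<\infty$. The uniform
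bound is Lemma~\ref{lem_b} with $T=\infty$.
\end{proof}

\section{Blow-up above the threshold. Proof of Theorem \ref{theo2}}\label{s6}
Let $\alpha>\frac{3+\beta}{2}$. We shall prescribe a primitive $V$ of the velocity, solve for the temperature, and then
read off $f$. Since $2\alpha-\beta-1>2$, we can choose $\lambda\in(0,\frac12)$ with $\lambda(2\alpha-\beta-1)>1$. We then
fix $\kappa\ne0$ so close to $\lambda\beta$ that $\kappa>-1$ and
\begin{equation}\label{exp}
 e_+:=\frac{1+\lambda+\kappa}{2}\le\lambda\alpha\qquad\text{and}\qquad e_-:=\frac{1+\lambda-\kappa}{2}\le\lambda(\alpha-\beta).
\end{equation}
Let $T\in(0,1)$ satisfy $2\sqrt T<L$, and write $\tau:=T-t$ and $y:=x/\sqrt\tau$. Then
\[
 (\partial_t-\partial_{xx})\big(\tau^{-\lambda}P(y)\big)=\tau^{-1-\lambda}\mathcal LP(y),\qquad\text{where }
 \mathcal LP:=\lambda P+\tfrac y2P'-P''.
\]
The function $V$ will oscillate rapidly in time if $\kappa>0$, and rapidly in space if $\kappa<0$.

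\begin{lem}\label{lem_V}
There exist $\eps>0$ and functions $V,Z\in C^\infty(\R\times[0,T))$, even in $x$ and vanishing for $|y|\ge2$, such that
\begin{gather}
 V_t=O(\tau^{-e_+}),\qquad V_{xx}=O(\tau^{-e_-}),\qquad Z=O(\tau^{\eps-\lambda}),\label{V1}\\
 V_tV_{xx}=\tau^{-1-\lambda}H(y)+Z_t-Z_{xx}+O(\tau^{\eps-1-\lambda})\label{V2}
\end{gather}
uniformly in $\R\times[0,T)$. Here $H\in C_0^\infty(\R)$, and $H\ge\mathcal LP$ for some smooth, even, bounded and
positive function $P$ with $P'\le0$ on $[2,\infty)$.
\end{lem}
\begin{proof}
{\em The case $\kappa>0$.} Take an even function $0\le\eta\in C_0^\infty((-2,2))$ with $\eta\ge3$ on $[-1,1]$, and let
\[
 P:=e^{-y^2}+\frac{2\eta}{1-2\lambda}\qquad\text{and}\qquad H:=\eta+\frac{2\mathcal L\eta}{1-2\lambda}.
\]
Then $\mathcal LP\le H$, because $\mathcal Le^{-y^2}=(\lambda+2-5y^2)e^{-y^2}\le\eta$. Since $H$ is even and $\ir H=0$,
there is an even $\Phi\in C_0^\infty((-2,2))$ with $\Phi''=2H$. Choose an even $\Psi\in C_0^\infty((-2,2))$ which equals
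$1$ near $\operatorname{supp}\Phi$, and set
\[
 V:=\tau^{1-e_-}\big\{\Phi(y)\cos\psi+\Psi(y)\sin\psi\big\},\qquad\psi:=\tau^{-\kappa}/\kappa.
\]
Then
\[
 V_t=\tau^{-e_+}\big\{\Psi\cos\psi-\Phi\sin\psi+O(\tau^\kappa)\big\},\qquad
 V_{xx}=\tau^{-e_-}\big\{\Phi''\cos\psi+\Psi''\sin\psi\big\}.
\]
With $H_1:=\frac12(\Psi\Psi''-\Phi\Phi'')$ it follows that
\[
 V_tV_{xx}=\tau^{-1-\lambda}\big\{H+H\cos2\psi+H_1\sin2\psi+O(\tau^\kappa)\big\}.
\]
Thus \eqref{V1} and \eqref{V2} hold with $\eps=\kappa$ and
$Z:=\frac12\tau^{\kappa-\lambda}\{H(y)\sin2\psi-H_1(y)\cos2\psi\}$.

{\em The case $\kappa<0$.} Let $c:=\frac{1-2\lambda}{8}$, and take $\eta\in(0,1)$ with $\eta^2\le8c$ and
$\eta<ce^{-2}$. Choose an even function $0\le\Phi\in C_0^\infty((-\eta,\eta))$, nonincreasing on $[0,\infty)$, such that
$k:=\Phi^2$ has integral $1$. Let
\[
 H:=-\lambda k-\tfrac y2k'=4ck-\tfrac12(yk)',\qquad P_0:=c\,e^{-|\cdot|}*k,\qquad P_1(y):=-\frac12\int_{|y|}^\infty sk(s)\,ds.
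\]
We have $P_0-P_0''=2ck$ and $yP_0'\le0$, so that $\mathcal LP_0\le2ck$. Since $P_1\le0$ and $P_1'=\frac12yk$, we have
$\mathcal LP_1\le\frac{\eta^2}{4}k-\frac12(yk)'$. Hence $P:=P_0+P_1$ satisfies $\mathcal LP\le H$. It is positive, because
$P_0\ge ce^{-2}>\eta\ge|P_1|$ on the support of $P_1$.

Take $\chi\in C_0^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\chi^2(2^j\tau)=1$ for all $\tau>0$, and define
\[
 \omega_j:=2^{j(1-\kappa)/2},\qquad B_j:=2\chi(2^j\tau)\tau^{-\lambda/2}\Phi(y),\qquad
 V:=\sum_j\omega_j^{-1}B_j\cos\omega_jx.
\]
At each time at most two consecutive summands are nonzero, and for these $\omega_j$ is comparable to
$\tau^{-(1+|\kappa|)/2}$. This gives the bounds for $V$ in \eqref{V1}. With $\eps:=|\kappa|/2$ it also gives
\[
 V_tV_{xx}=-\sum_{|i-j|\le1}\frac{\omega_j}{\omega_i}B_{it}B_j\cos\omega_ix\,\cos\omega_jx+O(\tau^{\eps-1-\lambda}).
\]
The nonoscillating part of this sum is $-\frac14\partial_t\sum_jB_j^2=\tau^{-1-\lambda}H(y)$. The remaining terms
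have the form $g\cos\omega x$, where $\omega\in\{2\omega_j,\ \omega_{j+1}\pm\omega_j\}$ is comparable to
$\tau^{-(1+|\kappa|)/2}$, and $\partial_t^i\partial_x^lg=O(\tau^{-1-\lambda-i-l/2})$. We let $Z$ be the sum of the
corresponding functions $\omega^{-2}g\cos\omega x$. Then \eqref{V1} and \eqref{V2} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo2}]
Part i) is Lemma~\ref{lem_b}. For ii), let $u(x,t):=\int_0^tV_x(x,t')\,dt'$, which vanishes on $\partial\Om$. We have
$e_+>0$ and $e_--1=e_+-(1+\kappa)<e_+$. After decreasing $\eps$, we may therefore assume that $\eps<\lambda$ and
$|u_x|\le C\tau^{\eps-e_+}$. Moreover, $u_x(x,\cdot)$ is constant once $2\sqrt\tau\le x$. By \eqref{exp} and \eqref{V1},
\begin{equation}\label{ux}
 |u_x|\le C\max\{\tau,x^2\}^{-\lambda\alpha}\qquad\text{and}\qquad u_xV_{xx}=O(\tau^{\eps-1-\lambda}).
\end{equation}

Let $\Theta\in C^\infty(\bom\times[0,T))$ solve
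\[
 \Theta_t-\Theta_{xx}=(V_t-au_x)V_{xx},\qquad\Theta_x|_{\partial\Om}=0,\qquad\Theta(\cdot,0)=\Theta_0,
\]
with a constant $\Theta_0$. We apply the comparison principle to $\Theta-\Theta_0-Z$, using Lemma~\ref{lem_V} and
\eqref{ux}. With $C$ independent of $\Theta_0$, this gives
\[
 \tau^{-\lambda}P(y)-C\tau^{\eps-\lambda}\le\Theta-\Theta_0\le C\tau^{-\lambda}.
\]
We fix $\Theta_0$ so large that $\Theta$ lies between two positive multiples of $\tau^{-\lambda}$ in $\{x\le2\sqrt\tau\}$.
In $\{x>2\sqrt\tau\}$, $\Theta$ solves the homogeneous heat equation, and the convex decreasing function
$x^{-2\lambda}$ is a subsolution. A second comparison thus provides $c_1>0$ such that
\begin{equation}\label{low}
 \Theta\ge c_1\max\{\tau,x^2\}^{-\lambda}\qquad\text{in }\bom\times[0,T).
\end{equation}

Now put $F:=\gamma(\Theta)V_{xx}+au_x-V_t$. By construction,
\[
 u_{tt}=\big(\gamma(\Theta)u_{xt}+au_x-F\big)_x\qquad\text{and}\qquad\Theta_t=\Theta_{xx}+\gamma(\Theta)u_{xt}^2-Fu_{xt}.
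\]
From \eqref{g1}, \eqref{exp}, \eqref{V1}, \eqref{ux} and the bounds for $\Theta$ we obtain $|F|\le C\Theta^\alpha$. We take
$\zeta\in C_0^\infty((\frac12,2))$ with $\zeta(1)=1$ and define
\[
 f(x,t,\xi):=F(x,t)\,\zeta\Big(\frac{\xi}{\Theta(x,t)}\Big).
\]
Then $f(x,t,\Theta(x,t))=F(x,t)$ and $|f(x,t,\xi)|\le C\xi^\alpha$.

It remains to check the regularity of $f$ at $t=T$. Near $(x,T)$ with $x>0$, the function $F$ is smooth and independent of $t$. There
$\Theta$ is an integrable solution of the heat equation, and hence smooth up to $t=T$. If $\xi$ is bounded and $(x,t)$ is near $(0,T)$,
then $f=0$ by \eqref{low}. Thus $f\in\mathcal F_\alpha(T)$. Finally, \eqref{low} shows that
$\Theta(0,t)\ge c_1(T-t)^{-\lambda}$.
\end{proof}

\end{document}
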